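\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spun}{Span}

\begin{document}
\title{Repairing multiple erasures in Reed-Solomon codes: The exact node size for universal centralized and cooperative repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS code supports universal optimal repair if any $h$ nodes can be rebuilt from any $d$ other nodes within the cut-set bound, for all admissible $h$ and $d$. Ye and Barg constructed $(n,k)$ Reed-Solomon (RS) codes with this property and with node size $r!\,p_1\cdots p_n$, where $r=n-k$ and the $p_i$ are distinct primes congruent to $1$ modulo $r!$. The smallest possible node size of RS codes was recently found for a single erasure.

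We find it for universal repair. For all $k\ge3$ and $r\ge2$ it equals $\lcm(1,\dots,r)\,G_r(n)$, where $G_r(n)$ is the least product of $n$ pairwise coprime integers, each at least $r$. Explicit RS codes attain this value, and no scalar linear MDS code does better, even with nonlinear repair. The same RS codes meet the cut-set bound in the more demanding cooperative model, for all $h$ and $d$. For a wide range of parameters we also find the smallest node size of RS codes designed for one pair $(h,d)$, in both models.
\end{abstract}

\section{Introduction}

\subsection{Multiple node failures and the cut-set bounds}
A distributed storage system protects a file by placing the coordinates of a codeword on different nodes. When several nodes are lost, their contents have to be recomputed from data sent over the network. Two costs are of interest: the volume of this traffic, and the size that a node must have for the traffic to be as low as possible.

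Let $p$ be a prime, let $\kk=\ff_{p^l}$, and let $\cC\subseteq\kk^n$ be a $\kk$-linear (``scalar'') MDS code of dimension $k$. We write $r=n-k$ and $[n]=\{1,\dots,n\}$. Node $j$ stores the coordinate $c_j$ of a codeword $c$. The number $l$ is called the \emph{sub-packetization}, or node size. Let $\cF\subseteq[n]$ be a set of $h$ failed nodes and $\cR\subseteq[n]\setminus\cF$ a set of $d$ helper nodes. The pair $(h,d)$ is \emph{admissible} if $1\le h\le r$ and $k\le d\le n-h$. We always put
\[
s:=d+h-k,
\]
so that $1\le s\le r$.

A \emph{message} is an arbitrary function of the data available to its sender. Its \emph{size} is the base-$p$ logarithm of the number of values it takes as $c$ ranges over $\cC$. In \emph{centralized} repair, each helper sends one message to a repair center, which must output $(c_i)_{i\in\cF}$. In \emph{cooperative} repair, each helper first sends a message to each failed node. Then each failed node sends a message to each of the other failed nodes, after which node $i\in\cF$ must output $c_i$. The \emph{bandwidth} of a scheme is the total size of its messages.

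\begin{theorem}[Cut-set bounds \cite{Dimakis10,Cadambe13,Shum13,YB19}]
The bandwidth of centralized repair with $h\le k$ is at least $hdl/s$. The bandwidth of cooperative repair is at least $h(d+h-1)l/s$.
\end{theorem}

\begin{definition}\label{def:opt}
The code $\cC$ has \emph{$(h,d)$-optimal centralized repair} if for all disjoint $\cF,\cR$ of sizes $h,d$ there is a centralized scheme of bandwidth at most $hdl/s$. It has \emph{$(h,d)$-optimal cooperative repair} if for all such $\cF,\cR$ there is a cooperative scheme in which every message has size at most $l/s$. Either property is called \emph{universal} if it holds for all admissible pairs.
\end{definition}

The cooperative property implies the centralized one, because a center that receives the first-round messages can simulate the second round. (For $h\ge k$ the centralized property is automatic, since $kl\le hdl/s$. The cooperative property is not.)

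For array codes, which are only required to be linear over a subfield, optimal constructions are known in both models. Ye and Barg gave such codes for centralized repair \cite{YB17a} and for cooperative repair \cite{YB19}. Ye \cite{Ye20} lowered the node size in the cooperative case to $s(d+1-k)^n$; see \cite{ZLH24} for a further reduction. Zhang \cite{Zhang24} obtained array codes with universal centralized repair and node size $\lcm(1,\dots,r)\,r^n$.

\subsection{The node size of Reed-Solomon codes with optimal repair}\label{sec:intro-rs}
The repair problem for scalar codes goes back to Shanmugam et al.\ \cite{Shanmugam14} and Guruswami and Wootters \cite{GW17}. Tamo, Ye, and Barg \cite{TYB17} constructed RS codes that meet the cut-set bound for one erasure. They also showed that for a scalar code to do so with linear repair, $l$ must be at least the product of the first $k-1$ primes. Ye and Barg \cite{YB17} (see also \cite{TYB19}) then constructed RS codes with universal centralized repair and
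\begin{equation}\label{eq:YB}
l=r!\prod_{i=1}^n p_i,
\end{equation}
where $p_1,\dots,p_n$ are the smallest primes congruent to $1$ modulo $r!$.

Recent progress concerns one erasure. Qiu, Fang, Xia, and Fu \cite{QFXF26} removed the congruence condition from the construction of \cite{TYB17}. Define
\[
G_\mu(n):=\min\{\nu_1\cdots\nu_n:\ \nu_1,\dots,\nu_n\ge\mu\text{ are pairwise coprime integers}\}.
\]
Li \cite{Li26} and Fang, Qiu, Xia, and Fu \cite{FQXF26} proved that, for $h=1$ and a given $d>k\ge3$, the smallest node size of an RS code is $sG_s(n)$, provided that $d$ is not too small compared with $\sqrt n$. Li also showed that nonlinear repair does not help in this problem.

Cooperative repair of RS codes was studied in \cite{Dau18,ZZ19}, with bandwidth above the cut-set bound. Whether RS codes can meet that bound was asked in \cite{YB19}, and we are not aware of an earlier general answer.

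Our main result, Theorem~\ref{thm:main}, says that for all $k\ge3$ and $r\ge2$ the smallest node size for universal repair is exactly
\begin{equation}\label{eq:main}
l=\lcm(1,2,\dots,r)\;G_r(n).
\end{equation}
The answer is the same for centralized and cooperative repair, for RS codes and general scalar MDS codes, and for linear and nonlinear schemes. Moreover, a scalar MDS code that repairs one erasure optimally for every $d$ automatically has universal cooperative repair.

For $(n,k)=(6,3)$, the values \eqref{eq:YB} and \eqref{eq:main} are $511\,656\,054$ and $360\,360$. For $(n,k)=(14,10)$ they are about $1.1\cdot10^{37}$ and $9.4\cdot10^{17}$. In general \eqref{eq:YB} exceeds $(r!)^{n+1}n!$, which is $e^{\Omega(n^2\log n)}$ at any fixed rate below $1$. In contrast, \eqref{eq:main} is $e^{(1+o(1))n\log n}$ uniformly in $r$. Indeed, $\lcm(1,\dots,r)=e^{O(r)}$, and $G_r(n)$ lies between $n!$ and the $n$th power of the $2n$th prime.

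We also consider RS codes designed for one pair $(h,d)$ with $d>k\ge3$ and $d(d+2)\ge4(n+1)$. Theorem~\ref{thm:pair} shows that their smallest node size is
\[
s\,G_{d+1-k}(n)\quad\text{(cooperative)},\qquad\quad
\frac{s}{\gcd(h,s)}\,G_{\lceil s/h\rceil}(n)\quad\text{(centralized, $h\le k-2$)}.
\]
The lower bounds here use the theorem of \cite{FQXF26}. The proof of \eqref{eq:main} does not.

Several ingredients come from earlier work. Evaluation points of coprime degrees, followed by one more field extension, are from \cite{TYB17}; composite degrees were used in \cite{FQXF26,Li26}. The scheme of \cite{YB17} repairs the nodes one after another and spends a separate factor $d+i-k$ of the extension degree on the $i$th of them, which is the source of the factor $r!$. We instead let each helper add up Galois conjugates of parts of its symbol. The conjugates of an evaluation point then behave like the several parity-check coefficients that a node has in the array codes of \cite{YB17a}. This allows us to carry Ye's cooperative scheme \cite{Ye20} over to scalar codes. Our centralized scheme groups the failed nodes as in \cite{Zhang24} and adds an inner MDS code.

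In the converse, the passage from an invariant subspace to a subfield is from \cite{TYB17}. The cross-ratio fields and the coprimality of their indices are from \cite{FQXF26,Li26}, and the additive structure of optimal nonlinear repair is from \cite{Li26}. The last two papers treat one erasure in an RS code. We extend their conclusions to general MDS codes, to several erasures, and to cooperative repair.

\subsection{Organization of the paper}
Section~\ref{sec:con} describes the codes and the two repair schemes, starting from an example with two erasures. Section~\ref{sec:univ} proves the main theorem. Section~\ref{sec:pair} treats a single pair $(h,d)$. Two auxiliary propositions are proved in the appendices.

\section{Optimal repair of a given number of erasures}\label{sec:con}

\subsection{Some definitions}
All fields lie in a fixed algebraic closure of $\ff_p$, and automorphisms act on vectors entrywise. Two codes over $\kk$ are \emph{equivalent} if one is obtained from the other by multiplying the coordinates by nonzero constants. Each node can do this multiplication by itself, so equivalent codes have the same repair properties.

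For a set $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of $n$ elements of $\kk$, let
\[
\RS_\kk(n,k,\Omega)=\{(f(\alpha_1),\dots,f(\alpha_n)):f\in\kk[x],\ \deg f<k\}.
\]
Put $V(\alpha)=(1,\alpha,\dots,\alpha^{r-1})^T$. By the standard description of its dual, this code is equivalent to the code with parity-check equations
\begin{equation}\label{eq:pc}
\sum_{j=1}^n x_jV(\alpha_j)=0.
\end{equation}

A code $\cC\subseteq\kk^n$ is \emph{defined over} a subfield $\ff$ if it is spanned by $\cC_0=\cC\cap\ff^n$. In that case fix a basis $\beta_1,\dots,\beta_t$ of $\kk$ over $\ff$. Every codeword can be written uniquely as $\sum_u\beta_ux^{(u)}$ with $x^{(u)}\in\cC_0$. We call $x^{(1)},\dots,x^{(t)}$ the \emph{layers} of the codeword. Node $j$ holds the $j$th entry of each layer, and a message with values in $\ff$ has size at most $l/t$.

\subsection{Code construction}
Choose pairwise coprime integers $\nu_1,\dots,\nu_n\ge2$ and an integer $t\ge1$. Let $\alpha_i$ have degree $\nu_i$ over $\ff_p$, and put
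\begin{equation}\label{eq:tower}
\Omega=\{\alpha_1,\dots,\alpha_n\},\qquad \ff=\ff_p(\alpha_1,\dots,\alpha_n),\qquad [\kk:\ff]=t.
\end{equation}
Thus $l=t\nu_1\cdots\nu_n$. The elements $\alpha_i^{p^e}$ with $i\in[n]$ and $0\le e<\nu_i$ are all distinct, because the degrees $\nu_i$ are distinct. Choose $e_i\ge 1$ with $e_i\equiv1\pmod{\nu_i}$ and $e_i\equiv0\pmod{\nu_j}$ for $j\ne i$. The automorphism $\sigma_i(x)=x^{p^{e_i}}$ of $\ff$ satisfies
\begin{equation}\label{eq:sigma}
\sigma_i(\alpha_i)=\alpha_i^p,\qquad \sigma_i(\alpha_j)=\alpha_j\quad(j\ne i).
\end{equation}
We work with the RS code in the form \eqref{eq:pc}, which is defined over $\ff$.

To see the idea, take $\cF=\{1,2\}$, $d=k+1$, and $t=3$, and call the layers $x,z^{(1)},z^{(2)}$. Apply $\sigma_1$ to equation \eqref{eq:pc} for $x$ and add the equation for $z^{(1)}$. This gives
\[
z^{(1)}_1V(\alpha_1)+\sigma_1(x_1)V(\alpha_1^p)+\sum_{j\ne1}\big(z^{(1)}_j+\sigma_1(x_j)\big)V(\alpha_j)=0.
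\]
The coefficients form a word of an $(n+1,k+1)$ MDS code. After receiving one coefficient from each helper, node $1$ therefore knows $z_1^{(1)}$, $x_1$, and $z_2^{(1)}+\sigma_1(x_2)$. In the same way, node $2$ learns $z_2^{(2)}$, $x_2$, and $z_1^{(2)}+\sigma_2(x_1)$. The two nodes exchange these sums, and both are repaired.

\begin{theorem}\label{thm:con}
Let $1\le k<n$, let $\cC=\RS_\kk(n,k,\Omega)$ be given by \eqref{eq:tower}, and let $(h,d)$ be admissible.
\begin{enumerate}
\item[$(a)$] If $s\mid t$ and $\nu_i\ge d+1-k$ for all $i$, then $\cC$ has $(h,d)$-optimal cooperative repair.
\item[$(b)$] If $s\mid ht$ and $\nu_i\ge s/h$ for all $i$, then $\cC$ has $(h,d)$-optimal centralized repair.
\end{enumerate}
In both cases the repair schemes are $\ff_p$-linear.
\end{theorem}

\begin{IEEEproof}
Fix $\cF$ and $\cR$. We use two lemmas. The first is stated for general codes because it is needed again in Section~\ref{sec:univ}.

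\begin{lemma}\label{lem:coop}
Let $\cC$ be any linear $(n,k)$ code over $\kk$ that is defined over a subfield $\ff$ with $s\mid[\kk:\ff]$. Suppose that for every $i\in\cF$ there are an automorphism $\sigma_i$ of $\ff$, scalars $v_{ij}\in\ff^*$, and vectors $H_{ij}\in\ff^r$, $j\in[n]$, such that
\begin{enumerate}
\item[$(i)$] $\sum_{j=1}^n v_{ij}x_jH_{ij}=0$ for all $x\in\cC\cap\ff^n$;
\item[$(ii)$] $\sigma_i(H_{ij})=H_{ij}$ for all $j\ne i$;
\item[$(iii)$] the $r$ vectors $\sigma_i^u(H_{ii})$, $0\le u\le d-k$, and $H_{ij}$, $j\notin\cR\cup\{i\}$, are linearly independent over $\ff$.
\end{enumerate}
Then $\cF$ can be repaired from $\cR$ by an $\ff_p$-linear cooperative scheme with messages of size at most $l/s$.
\end{lemma}

\begin{lemma}\label{lem:cent}
Under the hypotheses of $(b)$, the set $\cF$ can be repaired from $\cR$ by an $\ff_p$-linear centralized scheme with messages of size at most $hl/s$.
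\end{lemma}

Lemma~\ref{lem:cent} gives $(b)$. For $(a)$, apply Lemma~\ref{lem:coop} with $v_{ij}=1$ and $H_{ij}=V(\alpha_j)$. Conditions $(i)$ and $(ii)$ follow from \eqref{eq:pc} and \eqref{eq:sigma}. Since $d-k<\nu_i$, the vectors in $(iii)$ are the values of $V$ at $r$ distinct points, so they are independent.
\end{IEEEproof}

\vspace*{.1in}{\em Proof of Lemma~\ref{lem:coop}:}
Divide the layers into groups of $s$. It suffices to repair one group using one element of $\ff$ per message. Name the layers of the group $x^{(u)}$, $1\le u\le d-k$, and $z^{(i)}$, $i\in\cF$. For $i\in\cF$ and $j\ne i$ define
\begin{equation}\label{eq:y}
y_{ij}=v_{ij}z^{(i)}_j+\sum_{u=1}^{d-k}\sigma_i^u\big(v_{ij}x_j^{(u)}\big).
\end{equation}
This is an $\ff_p$-linear function of $c_j$. In the first round, helper $j$ sends $y_{ij}$ to node $i$.

Apply $\sigma_i^u$ to equation $(i)$ for $x^{(u)}$, sum over $u$, and add equation $(i)$ for $z^{(i)}$. By $(ii)$,
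\[
v_{ii}z_i^{(i)}H_{ii}+\sum_{u=1}^{d-k}\sigma_i^u\big(v_{ii}x_i^{(u)}\big)\,\sigma_i^u(H_{ii})
+\sum_{j\notin\cR\cup\{i\}}y_{ij}H_{ij}=-\sum_{j\in\cR}y_{ij}H_{ij}.
\]
Node $i$ knows the right-hand side, so by $(iii)$ it finds all the coefficients on the left. It thereby obtains $z_i^{(i)}$, all the $x_i^{(u)}$, and $y_{ij}$ for every $j\in\cF\setminus\{i\}$.

In the second round, node $i$ sends $y_{ij}$ to each $j\in\cF\setminus\{i\}$. Node $j$ already knows all the $x_j^{(u)}$, so it computes $z_j^{(i)}$ from \eqref{eq:y}. It now has its entries in all $s$ layers. \hfill$\blacksquare$

\vspace*{.1in}{\em Proof of Lemma~\ref{lem:cent}:}
Let $\delta=\gcd(h,s)$, $h'=h/\delta$, and $s'=s/\delta$. Then $s'\mid t$, so it suffices to repair a group of $s'$ layers by downloading $h'$ elements of $\ff$ from each helper. Write
\[
s'=ah'+f,\qquad a\ge1,\quad 0\le f<h'.
\]
The hypothesis gives $\nu_i\ge a$, and $\nu_i\ge a+1$ if $f>0$.

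Name the layers of the group $x^{(w,e)}$, where $w\in[h']$ and $0\le e<a$, and $z^{(u)}$, where $0\le u<f$. For $w\in[h']$ put
\[
\tilde z^{(w)}=\sum_{u=0}^{f-1}\alpha_w^u\,z^{(u)}.
\]
These vectors satisfy \eqref{eq:pc}. For each $i$, any $f$ of the entries $\tilde z_i^{(w)}$ determine all the $z_i^{(u)}$, by polynomial interpolation.

Split $\cF$ into $h'$ parts of size $\delta$ and arrange the parts in a cycle. Let $\cF_w$ be the union of $f$ consecutive parts, starting with the $w$th. Then $|\cF_w|=\delta f$, and each $i\in\cF$ belongs to $\cF_w$ for exactly $f$ values of $w$. Define the automorphisms
\[
\tau=\prod_{i\in\cF}\sigma_i,\qquad \tau_w=\prod_{i\in\cF_w}\sigma_i^a .
\]
For $j\notin\cF$ and $w\in[h']$ put
\[
y_{wj}=\sum_{e=0}^{a-1}\tau^e\big(x_j^{(w,e)}\big)+\tau_w\big(\tilde z_j^{(w)}\big).
\]
Helper $j$ sends $y_{1j},\dots,y_{h'j}$.

Fix $w$. Apply $\tau^e$ to \eqref{eq:pc} for $x^{(w,e)}$, apply $\tau_w$ to \eqref{eq:pc} for $\tilde z^{(w)}$, and add. By \eqref{eq:sigma},
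\begin{align*}
\sum_{j\notin\cF}y_{wj}V(\alpha_j)
&+\sum_{i\in\cF}\sum_{e=0}^{a-1}\tau^e\big(x_i^{(w,e)}\big)V\big(\alpha_i^{p^e}\big)\\
&+\sum_{i\in\cF_w}\tau_w\big(\tilde z_i^{(w)}\big)V\big(\alpha_i^{p^a}\big)
+\sum_{i\in\cF\setminus\cF_w}\tau_w\big(\tilde z_i^{(w)}\big)V(\alpha_i)=0.
\end{align*}
Merge the last sum with the terms that have $e=0$. Apart from the known terms with $j\in\cR$, the equation then involves the values of $V$ at
\[
(n-h-d)+ah+\delta f=n-h-d+s=r
\]
distinct points. Hence the center finds all $r$ coefficients.

In particular, it finds $\tilde z_i^{(w)}$ whenever $i\in\cF_w$. For each $i\in\cF$ this happens for $f$ values of $w$, so the center obtains all the $z_i^{(u)}$, and hence all the $\tilde z_i^{(w)}$. It subtracts the merged terms and obtains all the $x_i^{(w,e)}$. \hfill$\blacksquare$

\section{The smallest node size for any number of erasures}\label{sec:univ}
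In this section we show that Theorem~\ref{thm:con} yields every field over which a scalar MDS code can have universal repair. We first attach a subfield of $\kk$ to an arbitrary linear MDS code $\cC$.

Let $S\subseteq[n]$ have size $k$. Then $\cC$ is given by equations
\begin{equation}\label{eq:sys}
c_j=\sum_{m\in S}g_{mj}c_m,\qquad j\notin S,
\end{equation}
and every $g_{mj}$ is nonzero. Choose $m_0\in S$ and $j_0\notin S$. Multiply $c_m$ by $g_{mj_0}$ for $m\in S$, and multiply $c_j$ by $g_{m_0j_0}/g_{m_0j}$ for $j\notin S$. This replaces $g_{mj}$ by
\begin{equation}\label{eq:ratio}
\frac{g_{mj}\,g_{m_0j_0}}{g_{mj_0}\,g_{m_0j}}.
\end{equation}
We call the resulting $k\times r$ matrix the \emph{normal form} of $\cC$ at $(S,m_0,j_0)$. Its row $m_0$ and its column $j_0$ consist of ones.

Let $E(\cC)$ be the field generated by the entries of a normal form. The ratios \eqref{eq:ratio} are the same for equivalent codes, and they lie in any field over which the code is defined. Hence $E(\cC)$ is the smallest field over which some code equivalent to $\cC$ is defined. In particular, it does not depend on $(S,m_0,j_0)$.

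For $k\ge2$, let $E_i\subseteq E(\cC)$ be the field attached in this way to the code obtained by shortening $\cC$ at coordinate $i$. If $i\in S\setminus\{m_0\}$, deleting row $i$ from the normal form of $\cC$ gives a normal form of the shortened code. So in every such normal form, the rows other than $i$ generate $E_i$. We call node $i$ \emph{free} if, in some normal form with $i\in S\setminus\{m_0\}$, the $r$ entries of row $i$ are linearly independent over $E_i$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $k\ge3$, $r=n-k\ge2$, and $\Lambda_r=\lcm(1,2,\dots,r)$. For a positive integer $l$ the following are equivalent.
\begin{enumerate}
\item[$(a)$] $l$ is a multiple of $\Lambda_r\nu_1\cdots\nu_n$ for some pairwise coprime integers $\nu_1,\dots,\nu_n\ge r$.
\item[$(b)$] Some $(n,k)$ RS code over $\ff_{p^l}$ has universal cooperative repair, and hence universal centralized repair, by $\ff_p$-linear schemes.
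\item[$(c)$] Some linear $(n,k)$ MDS code over $\ff_{p^l}$ has $(1,d)$-optimal centralized repair for all $k<d<n$, by schemes that need not be linear.
\end{enumerate}
Moreover, every code as in $(c)$ has universal cooperative repair. In particular, the smallest sub-packetization of a scalar linear $(n,k)$ MDS code with universal repair is $\Lambda_rG_r(n)$ in either model.
\end{theorem}

\begin{IEEEproof}
If $(a)$ holds, use \eqref{eq:tower} with $t=l/(\nu_1\cdots\nu_n)$. Every admissible pair satisfies $d+1-k\le s\le r$, so $s\mid t$, and Theorem~\ref{thm:con}$(a)$ gives $(b)$. Clearly $(b)$ implies $(c)$.

Now let $\cC$ be as in $(c)$, and put $E=E(\cC)$. We will show that
\begin{enumerate}
\item[$(i)$] $\Lambda_r$ divides $[\kk:E]$;
\item[$(ii)$] every node is free;
\item[$(iii)$] the indices $[E:E_i]$ are pairwise coprime.
\end{enumerate}
The argument rests on the next two lemmas, which hold for any linear MDS code $\cC$ over $\kk$. In this section Lemma~\ref{lem:rigid} is used only with $|I|=1$ and constant $\psi$. The general case is needed in Section~\ref{sec:pair}.

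\begin{lemma}\label{lem:rigid}
Let $I,T,J\subseteq[n]$ be disjoint nonempty sets with $|I|+|T|=k$ and $|T|\ge2$. Let $(g_{mj})$ be the normal form at $(I\cup T,m_0,j_0)$, where $m_0\in T$ and $j_0\in J$, and put
\[
L=\ff_p(g_{mj}:m\in T,\ j\in J).
\]
Suppose that $(c_i)_{i\in I}$ is determined by messages $\phi_j(c_j)$, $j\in T\cup J$, each of size at most $b$, together with a function $\psi(c)$ of size at most $\zeta$. Suppose also that
\begin{equation}\label{eq:tight}
|J|\,b+\zeta=|I|\,l .
\end{equation}
Then $b$ is an integer multiple of $[L:\ff_p]$, and for every $i\in I$,
\begin{equation}\label{eq:span}
b\cdot\dim_L\spun_L\{g_{ij}:j\in J\}\ge l-\zeta.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:free}
Let $k\ge2$, and let $\cF,\cR$ be disjoint sets of admissible sizes $h,d$. If $s$ divides $[\kk:E(\cC)]$ and every node of $\cF$ is free, then $\cF$ can be repaired from $\cR$ by an $\ff_p$-linear cooperative scheme with messages of size at most $l/s$.
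\end{lemma}

By Proposition~\ref{prop:uniform} in Appendix~\ref{app:uniform}, all messages in an optimal scheme for one erasure have the same size. Thus, for our code, Lemma~\ref{lem:rigid} applies with $b=l/|J|$ and $\zeta=0$ whenever $|I|=1$ and $|J|\ge2$.

To prove $(i)$, fix a normal form at $(S,m_0,j_0)$ and an integer $s$ with $2\le s\le r$. Consider any entry $g_{mj}$. Since $k\ge3$, there is an $i\in S\setminus\{m,m_0\}$. Take $I=\{i\}$, $T=S\setminus\{i\}$, and a set $J\subseteq[n]\setminus S$ of size $s$ that contains $j$ and $j_0$. Lemma~\ref{lem:rigid} shows that $s\mid l$ and $g_{mj}\in\ff_{p^{l/s}}$. The entry was arbitrary, so $E\subseteq\ff_{p^{l/s}}$ and $s\mid[\kk:E]$. This proves $(i)$.

To prove $(ii)$, take a normal form with $i\in S\setminus\{m_0\}$, and let $I=\{i\}$, $T=S\setminus\{i\}$, and $J=[n]\setminus S$. Then $L=E_i$ and $b=l/r$. By \eqref{eq:span}, the $r$ entries of row $i$ are independent over $E_i$. They lie in $E$, so we also get $[E:E_i]\ge r$.

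To prove $(iii)$, let $i\ne i'$ and take a normal form in which $i,i',m_0$ are distinct elements of $S$. Each entry lies outside row $i$ or outside row $i'$, so $E_i$ and $E_{i'}$ together generate $E$. Therefore $\Gal(E/E_i)$ and $\Gal(E/E_{i'})$ intersect trivially. They are subgroups of a cyclic group, so their orders are coprime.

Put $\nu_i=[E:E_i]$. These integers are at least $r$, are pairwise coprime, and divide $[E:\ff_p]$. Since $l=[\kk:E][E:\ff_p]$, statement $(a)$ follows from $(i)$. Finally, $(i)$, $(ii)$, and Lemma~\ref{lem:free} show that $\cC$ has universal cooperative repair.
\end{IEEEproof}

\vspace*{.1in}{\em Proof of Lemma~\ref{lem:rigid}:}
Passing to an equivalent code, we may assume that the matrix in \eqref{eq:sys} is the normal form. Put $\cR=T\cup J$, and let $Y_j$ and $Z$ be the sets of values of $\phi_j$ and $\psi$.

Let $T'\subseteq\cR$ be any set of size $|T|$, and fix arbitrary values $c_m$, $m\in T'$. Exactly $p^{|I|l}$ codewords take these values, and any two of them differ on $I$. They produce the same messages on $T'$, so the map
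\begin{equation}\label{eq:bij}
c\longmapsto\big((\phi_j(c_j))_{j\in\cR\setminus T'},\ \psi(c)\big)\in\Big(\prod_{j\in\cR\setminus T'}Y_j\Big)\times Z
\end{equation}
is injective on them. By \eqref{eq:tight} the target has at most $p^{|I|l}$ elements. Hence \eqref{eq:bij} is a bijection, and $|Y_j|=p^b$ for $j\in\cR\setminus T'$.

For such $j$, the message $\phi_j(c_j)$ therefore takes all values in $Y_j$ equally often on these codewords. Since $|T'|<k$, the symbol $c_j$ takes all values in $\kk$ equally often on them as well. So every fiber of $\phi_j$ has $p^{l-b}$ elements. Each $j\in\cR$ lies outside some $T'$, so this holds for all $j\in\cR$.

Let $A_j=\{x\in\kk:\phi_j(x)=\phi_j(0)\}$. Choose any $c_m\in A_m$ for $m\in T$. Since \eqref{eq:bij} is onto for $T'=T$, these values extend to a codeword $c$ that has the same image under \eqref{eq:bij} as the zero codeword. Then $\psi$ and all the messages agree on $c$ and on the zero codeword. Hence $c_i=0$ for all $i\in I$, and $c_j\in A_j$ for all $j\in J$. By \eqref{eq:sys},
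\begin{equation}\label{eq:sumset}
\sum_{m\in T}g_{mj}A_m\subseteq A_j\qquad\text{for all }j\in J.
\end{equation}
All the sets $A_j$ contain $0$ and have the same cardinality, so $g_{mj}A_m=A_j$ for all $m\in T$ and $j\in J$. Taking $m=m_0$, and then $j=j_0$, shows that they all equal one set $A$. As $|T|\ge2$, \eqref{eq:sumset} gives $A+A\subseteq A$. Thus $A$ is an additive group that is closed under multiplication by the generators of $L$, and so it is a vector space over $L$. It follows that $[L:\ff_p]$ divides $l-b$. It also divides $l$, and hence $b$.

Now fix $i\in I$, let $\rho$ be the dimension in \eqref{eq:span}, and put
\[
X=\{x\in\kk:\ g_{ij}x\in A\text{ for all }j\in J\}.
\]
Since $A$ is an $L$-space, it is enough to impose the condition for $\rho$ indices $j$ such that the corresponding $g_{ij}$ span the others. Each condition defines an $\ff_p$-subspace of codimension $b$, so $|X|\ge p^{l-\rho b}$. Consider the codewords that have $c_i\in X$ and vanish on the rest of $I\cup T$. They all produce the same messages $\phi_j(c_j)$, $j\in\cR$, so $\psi$ must distinguish them. Hence $|X|\le p^\zeta$, and \eqref{eq:span} follows. \hfill$\blacksquare$

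\vspace*{.1in}{\em Proof of Lemma~\ref{lem:free}:}
We may assume that $\cC$ is defined over $E=E(\cC)$. We verify the hypotheses of Lemma~\ref{lem:coop} with $\ff=E$.

Fix $i\in\cF$ and a normal form $(g_{mj})$, at $(S,m_0,j_0)$, which shows that $i$ is free. Let $v_{ij}$, $j\in[n]$, be the coordinate multipliers that produce this normal form. They lie in $E^*$. For $m\in S$ let $H_{im}=(g_{mj})_{j\notin S}$, and for $j\notin S$ let $H_{ij}$ be the negative of the unit vector indexed by $j$. These vectors are the columns of a parity-check matrix of the rescaled code. So condition $(i)$ holds, and any $r$ of the vectors are independent. Put $\sigma_i(x)=x^{|E_i|}$. For $j\ne i$ the entries of $H_{ij}$ lie in $E_i$, which gives $(ii)$.

The $n-d-1$ vectors $H_{ij}$, $j\notin\cR\cup\{i\}$, are independent and lie in $E_i^r$. Choose a $(d+1-k)\times r$ matrix $P$ over $E_i$, of full row rank, that annihilates them. The entries of $H_{ii}$ are independent over $E_i$, and hence so are the entries of $PH_{ii}$. The vectors
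\[
P\sigma_i^u(H_{ii})=\sigma_i^u(PH_{ii}),\qquad 0\le u\le d-k,
\]
form the Moore matrix of these entries. Recall that for $\gamma_1,\dots,\gamma_N$ linearly independent over $\ff_Q$, the Moore matrix $(\gamma_j^{Q^u})_{1\le j\le N,\,0\le u<N}$ is nonsingular \cite[Lemma~3.51]{LN97}. So the vectors $\sigma_i^u(H_{ii})$ are independent modulo the kernel of $P$. This gives $(iii)$. \hfill$\blacksquare$

\begin{remark}{\rm
The implication $(a)\Rightarrow(b)$ holds for all $k\ge1$. The converse needs a restriction on $k$, since the repetition code satisfies the repair condition in $(c)$ with $l=\Lambda_r$. We do not determine the minimum for $k=2$.}
\end{remark}

\section{The smallest node size for a given number of erasures}\label{sec:pair}
We now show that both parts of Theorem~\ref{thm:con} are best possible among RS codes, unless $d$ is small. We use the following result on one erasure.

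\begin{theorem}[Fang, Qiu, Xia, and Fu \cite{FQXF26}]\label{thm:FQXF}
Let $3\le k'<d\le n-1$, $d(d+2)\ge4(n+1)$, and $\mu=d+1-k'$. The least $l'$ for which some $(n,k')$ RS code over $\ff_{p^{l'}}$ has $\ff_p$-linear repair of every node from every set of $d$ helpers, with bandwidth $dl'/\mu$, equals $\mu G_\mu(n)$.
\end{theorem}

\begin{theorem}\label{thm:pair}
Let $h\ge1$, $3\le k<d\le n-h$, and $d(d+2)\ge4(n+1)$.
\begin{enumerate}
\item[$(a)$] The least $l$ for which some $(n,k)$ RS code over $\ff_{p^l}$ has $(h,d)$-optimal cooperative repair is $s\,G_{d+1-k}(n)$.
\item[$(b)$] If $h\le k-2$, the least $l$ for which some $(n,k)$ RS code over $\ff_{p^l}$ has $(h,d)$-optimal centralized repair is $\frac{s}{\gcd(h,s)}\,G_{\lceil s/h\rceil}(n)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Both values are attained by Theorem~\ref{thm:con}. For the lower bounds, let $\RS_\kk(n,k,\Omega)$ have the property in question, where $\Omega=\{\alpha_1,\dots,\alpha_n\}$ is now arbitrary. Put
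\[
(\mu,b)=(d+1-k,\ l/s)\ \text{ in case }(a),\qquad (\mu,b)=(\lceil s/h\rceil,\ hl/s)\ \text{ in case }(b).
\]
In both cases $2\le\mu\le d+1-k$. For $X\subseteq[n]$, let $E_X$ be the field generated by all cross ratios of quadruples of distinct points $\alpha_j$, $j\in X$. Put $E=E_{[n]}$, $N=[E:\ff_p]$, and $t=l/N$.

Fix a set $\cR$ of size $d$, a node $i\notin\cR$, and a set $\cF\ni i$ of size $h$ disjoint from $\cR$. We apply Lemma~\ref{lem:rigid} with a partition $\cR=T\cup J$ such that $|T|=k-|I|$.
\begin{itemize}
\item In case $(a)$, take $I=\{i\}$. Let $\phi_j$ be the first-round messages to node $i$, and let $\psi$ be the tuple of second-round messages to node $i$. Then $|J|=d+1-k$, and \eqref{eq:tight} holds with $\zeta=(h-1)l/s$.
\item In case $(b)$, take $I=\cF$ and constant $\psi$. All messages have size $b$ by Proposition~\ref{prop:uniform}. Then $|J|=s$, and \eqref{eq:tight} holds with $\zeta=0$.
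\end{itemize}
In both cases $|T|,|J|\ge2$ and $\lceil(l-\zeta)/b\rceil=\mu$. By Proposition~\ref{prop:cross} in Appendix~\ref{app:cross}, we have $L=E_\cR$ and $g_{ij}\in E_{\cR\cup\{i\}}$ for $j\in J$. So the lemma gives
\begin{equation}\label{eq:local}
[E_\cR:\ff_p]\ \text{ divides }\ b,\qquad [E_{\cR\cup\{i\}}:E_\cR]\ge\mu .
\end{equation}
Since $d\ge4$, the fields $E_\cR$ together generate $E$, and so $N\mid b$. This means that $s\mid t$ in case $(a)$ and $s\mid ht$ in case $(b)$. As $l=tN$, it remains to prove that $N\ge G_\mu(n)$.

For this we build a second RS code. Let $\kk'$ be the extension of $E$ of degree $\mu$. By Proposition~\ref{prop:cross} with $X=[n]$, a fractional linear map takes $\Omega$ into $E\cup\{\infty\}$. Follow it by $x\mapsto1/(x-\theta)$ with $\theta\in\kk'\setminus E$. The result is a set $\Omega'\subseteq\kk'$ of $n$ points with the same cross ratios as $\Omega$. Put $k'=d+1-\mu$, so that $3\le k'<d$, and let $\cC'=\RS_{\kk'}(n,k',\Omega')$.

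Take any $\cR$ of size $d$ and any $i\notin\cR$. The restriction of $\cC'$ to $\cR\cup\{i\}$ is a $(d+1,k')$ RS code with redundancy $\mu$. Partition $\cR=T\cup J$ with $|T|=k'-1$ and $|J|=\mu$, and take the normal form at $(\{i\}\cup T,m_0,j_0)$ with $m_0\in T$. By Proposition~\ref{prop:cross} and \eqref{eq:local}, all its entries lie in $E$, the rows in $T$ generate $E_\cR$, and the entries of row $i$ are independent over $E_\cR$. So node $i$ is free in the restricted code, and the degree of $\kk'$ over the field of that code is a multiple of $\mu$.

Lemma~\ref{lem:free}, with one failed node, now repairs $i$ from $\cR$ by linear messages of size at most $N$. Thus $\cC'$ has the property in Theorem~\ref{thm:FQXF} with $l'=\mu N$, and therefore $N\ge G_\mu(n)$.
\end{IEEEproof}

\begin{remark}{\rm
The two models need the same node size for universal repair, but not for a single pair. For $(n,k)=(14,10)$ and $(h,d)=(2,12)$, the centralized minimum is $2G_2(14)$. The cooperative minimum is $4G_3(14)$, which is four times as large.}
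\end{remark}

\begin{remark}{\rm
The condition $d(d+2)\ge4(n+1)$ enters only through Theorem~\ref{thm:FQXF}. By \cite{Li26}, it can be replaced by $n\le(1-\varepsilon)d^2$ for any fixed $\varepsilon>0$ and all sufficiently large $d$. It cannot be dropped altogether, even for $h=1$ \cite{FQXF26}. Part $(a)$ uses the requirement in Definition~\ref{def:opt} that each message have size at most $l/s$; we make no claim there about schemes that spread the same total unevenly. The lower bound in Theorem~\ref{thm:main} does not depend on this requirement.}
\end{remark}

\appendices
\section{}\label{app:uniform}
The following equality case of the cut-set bound is standard.

\begin{proposition}\label{prop:uniform}
If $h<k$, then in a centralized scheme of bandwidth at most $hdl/s$ every message has size exactly $hl/s$.
\end{proposition}
\begin{IEEEproof}
Let $J\subseteq\cR$ have size $s$. There are $p^{hl}$ codewords that vanish on the $k-h$ coordinates in $\cR\setminus J$, and any two of them differ on $\cF$. So the sizes of the messages from $J$ add up to at least $hl$. The average of this sum over all $J$ is $s/d$ times the bandwidth, which is at most $hl$. Hence the sum equals $hl$ for every $J$. Since $1\le s<d$, comparing sets $J$ that differ in one element shows that all the sizes are equal.
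\end{IEEEproof}

\section{}\label{app:cross}
The fields $E_X$ are the cross-ratio fields of \cite{FQXF26,Li26}. Here we relate them to normal forms.

\begin{proposition}\label{prop:cross}
Let $(g_{mj})$ be the normal form of an RS code at $(S,m_0,j_0)$. Let $m_0\in T\subseteq S$ and $j_0\in J\subseteq[n]\setminus S$, where $|T|,|J|\ge2$, and put $X=T\cup J$.
\begin{enumerate}
\item[$(a)$] The entries $g_{mj}$, $m\in T$, $j\in J$, generate $E_X$. Some fractional linear map takes $\{\alpha_j:j\in X\}$ into $E_X\cup\{\infty\}$.
\item[$(b)$] For $i\in S\setminus T$, the entries $g_{ij}$, $j\in J$, lie in $E_{X\cup\{i\}}$. If $[E_{X\cup\{i\}}:E_X]\ge|J|$, they are linearly independent over $E_X$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
By Lagrange interpolation, the coefficients in \eqref{eq:sys} have the form $u_mw_j/(\alpha_j-\alpha_m)$ with nonzero $u_m,w_j$. So the entries of the normal form are
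\[
g_{mj}=\frac{(\alpha_j-\alpha_{m_0})(\alpha_{j_0}-\alpha_m)}{(\alpha_j-\alpha_m)(\alpha_{j_0}-\alpha_{m_0})}.
\]
Each of them is $1$ or a cross ratio. This proves the first assertion of $(b)$, and shows that the field $L$ generated by the entries in $(a)$ is contained in $E_X$.

Choose $m_1\in T\setminus\{m_0\}$. Let $\omega_j$ be the image of $\alpha_j$ under the fractional linear map that sends $\alpha_{m_0},\alpha_{j_0},\alpha_{m_1}$ to $\infty,0,1$. Cross ratios are preserved, so for $m\ne m_0$,
\[
g_{mj}=\frac{\omega_m}{\omega_m-\omega_j},\qquad\text{that is,}\qquad \frac{\omega_j}{\omega_m}=1-\frac1{g_{mj}}.
\]
Taking $m=m_1$ gives $\omega_j\in L$ for all $j\in J$. Taking any $j\in J\setminus\{j_0\}$ then gives $\omega_m\in L$ for all $m\in T\setminus\{m_0\}$. Hence all cross ratios of the points indexed by $X$ lie in $L$, which proves $(a)$.

Finally, $E_{X\cup\{i\}}\subseteq E_X(\omega_i)$, so under the hypothesis of $(b)$ the degree of $\omega_i$ over $E_X$ is at least $|J|$. Suppose that $\sum_{j\in J}\lambda_jg_{ij}=0$ with $\lambda_j\in E_X$. Since $\omega_i\ne0$, it is a root of
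\[
\sum_{j\in J}\lambda_j\prod_{j'\in J\setminus\{j\}}(x-\omega_{j'})\in E_X[x].
\]
This polynomial has degree less than $|J|$, so it is zero. Evaluating it at $\omega_j$ gives $\lambda_j=0$ for each $j\in J$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Dimakis10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{Cadambe13}
V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013.

\bibitem{Shum13}
K.~W. Shum and Y.~Hu, ``Cooperative regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{YB19}
M.~Ye and A.~Barg, ``Cooperative repair: Constructions of optimal MDS codes for all admissible parameters,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~3, 2019. arXiv:1801.09665.

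\bibitem{YB17a}
M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{Ye20}
M.~Ye, ``New constructions of cooperative MSR codes: Reducing node size to $\exp(O(n))$,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020. arXiv:1911.12525.

\bibitem{ZLH24}
Z.~Zhang, G.~Li, and S.~Hu, ``Constructing $(h,d)$ cooperative MSR codes with sub-packetization $(d-k+h)(d-k+1)^{\lceil n/2\rceil}$,'' arXiv:2405.02923, 2024.

\bibitem{Zhang24}
Y.~Zhang, ``New centralized MSR codes with small sub-packetization,'' arXiv:2401.16866, 2024.

\bibitem{Shanmugam14}
K.~Shanmugam, D.~S. Papailiopoulos, A.~G. Dimakis, and G.~Caire, ``A repair framework for scalar MDS codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.

\bibitem{GW17}
V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, 2017.

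\bibitem{TYB17}
I.~Tamo, M.~Ye, and A.~Barg, ``Optimal repair of Reed-Solomon codes: Achieving the cut-set bound,'' in \emph{Proc. IEEE FOCS}, 2017. arXiv:1706.00112.

\bibitem{YB17}
M.~Ye and A.~Barg, ``Repairing Reed-Solomon codes: Universally achieving the cut-set bound for any number of erasures,'' arXiv:1710.07216, 2017.

\bibitem{TYB19}
I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, 2019.

\bibitem{QFXF26}
J.~Qiu, W.~Fang, S.-T. Xia, and F.-W. Fu, ``Reed-Solomon codes with optimal repair bandwidth: A basis-transformation approach,'' arXiv:2601.10685, 2026.

\bibitem{Li26}
Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{FQXF26}
W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

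\bibitem{Dau18}
H.~Dau, I.~Duursma, H.~M. Kiah, and O.~Milenkovic, ``Repairing Reed-Solomon codes with multiple erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~10, 2018. arXiv:1612.01361.

\bibitem{ZZ19}
Y.~Zhang and Z.~Zhang, ``An improved cooperative repair scheme for Reed-Solomon codes,'' arXiv:1901.03142, 2019.

\bibitem{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd~ed. Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
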